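\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{f_{\rm hom}}
\newcommand{\Fh}{F_{\rm hom}}
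\newcommand{\Nh}{N_{\rm hom}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Non-coercive integral functionals with linear growth]{Stochastic homogenization of non-coercive integral functionals with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the almost sure $\Gamma$-convergence of non-convex, vectorial, stationary ergodic integral functionals whose integrands are comparable to $|\xi\Lambda(\w,x)|$. The random matrix $\Lambda$ is only required to have a finite first moment; it need not be diagonal or invertible. The limit is an explicit deterministic functional, finite on the functions whose derivatives along a certain subspace $V$ are measures. The moment condition is optimal: every law with infinite mean is the marginal of an ergodic weight for which no $\Gamma$-limit exists. In connected media, sequences with bounded energy are compact precisely when $V$ is the whole space. The method also covers arbitrary random seminorms of the gradient.
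\end{abstract}

\maketitle

\section{Introduction}

The variational approach to stochastic homogenization was initiated by Dal Maso and Modica \cite{DMM}, who studied the limit as $\e\to0$ of
\begin{equation}\label{i:F}
F_\e(\w)(u,A)=\int_Af(\w,\tfrac x\e,\nabla u)\dx
\end{equation}
for stationary convex integrands comparable to $|\xi|^p$, $p>1$. They observed that the minimal energy with affine boundary values is a subadditive set function, so that the ergodic theorem of Akcoglu and Krengel \cite{AK} produces the homogenized integrand $\fh$. The same construction describes the $\Gamma$-limit of non-convex vectorial functionals, both for $p>1$ \cite{MM} and for $p=1$ \cite{AML}. When $p=1$ gradients may concentrate, and the limit is a functional on $BV$ with a singular term governed by the recession function $\fh^\infty$. We refer to \cite{CDMSZ22} for energies with surface terms, and to \cite{CFVG,DD,W} for the symmetrized gradient and other first order operators. In these works the growth bounds are uniform in $x$.

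For superlinear growth, uniformity has been given up in several ways. Weights with integrability conditions on themselves and on their inverses are treated in \cite{NSS,RR}, general convex integrands in \cite{RS}, and non-convex integrands with generalized Orlicz growth in \cite{APS}. Each of these results keeps a lower bound that controls the gradient in $L^1$.

For linear growth, the closest result to ours is due to Ruf and Zeppieri \cite{RZ}. They consider integrands that are lower semicontinuous in $\xi$ and satisfy
\begin{equation}\label{i:growth}
\alpha|\xi\Lambda(\w,x)|\le f(\w,x,\xi)\le|\xi\Lambda(\w,x)|+\lambda(\w,x),
\end{equation}
where $\Lambda$ is a \emph{diagonal} matrix and
\begin{equation}\label{i:RZ}
|\Lambda(\cdot,0)|,\ \lambda(\cdot,0)\in L^1(\Omega),\qquad|\Lambda(\cdot,0)^{-1}|\in L^\infty(\Omega).
\end{equation}
They prove that \eqref{i:F} homogenizes to a coercive functional on $BV$. They also show by laminates that, if either condition on $\Lambda$ is dropped, $\fh$ can be infinite or interfaces can have zero cost. This leaves open whether a $\Gamma$-limit exists without these conditions. The question is a natural one, since the second condition in \eqref{i:RZ} makes $f$ uniformly coercive. It excludes every perforated medium, and even a checkerboard with independent weights uniformly distributed in $(0,1)$. Coercivity is known to be dispensable for convex periodic integrands (see \cite{BD}) and in the relaxation of $x$-independent quasiconvex integrands \cite{ADM}. In the scalar lattice setting, limit theorems for minimal cuts with independent, possibly vanishing, capacities are given in \cite{CT,RT}.

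\medskip

In this paper we answer the question for both conditions. Theorem \ref{t:main} shows that \eqref{i:growth} and the first moments of $\Lambda$ and $\lambda$ alone imply almost sure $\Gamma$-convergence on the whole of $L^1$. The matrix $\Lambda$ is arbitrary, and may be singular or vanish with positive probability. The medium determines a deterministic subspace $V\subset\R^d$, and the limit is finite exactly on the functions whose derivatives along $V$ are finite measures. The theorem of \cite{RZ} is a special case in which $V=\R^d$.

On the other hand, Theorem \ref{t:moment} shows that \emph{every} probability law on $[0,+\infty)$ with infinite mean is the marginal of an ergodic weight for which the $\Gamma$-limit does not exist. Thus the law of a scalar weight guarantees homogenization if and only if it has finite mean.

Since $f$ is not coercive, compactness is a separate matter. In random perforated domains it is usually obtained from extension operators, which require geometric assumptions (see \cite{H,PSZ}). Theorem \ref{t:comp} shows that in a connected medium compactness is equivalent to the coercivity of $\fh$, with no quantitative hypothesis. Finally, Theorem \ref{t:semi} replaces $|\xi\Lambda|$ by an arbitrary random seminorm of $\xi$. There the topology and the moment condition must be dual to each other, and this too is sharp.

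\medskip

We obtain $\fh$ as in \cite{DMM,RZ}, and reduce to bounded sequences by the vectorial truncation of \cite{CDMSZ19,RR,RZ}. The rest of the proof differs from \cite{RZ}. Two estimates based on the coarea formula, a familiar tool for linear growth, allow us to glue and to add competitors without any lower bound on $f$. The blow-up method \cite{ADM,FM} relies on the approximate differentiability of the limit and on Alberti's rank-one theorem, or on substitutes for the latter \cite{ADPR,Rin}. We do not use it. Instead, we compare the affine map $\ell_\zeta(x)=\zeta x$ with
\[
\ell_\zeta+u-\rho_\delta*u,
\]
where $\rho_\delta$ is a mollifier. The cost of correcting the boundary values of this map does not depend on $\zeta$. Sending $\zeta$ to infinity \emph{before} $\delta\to0$ then produces $\fh^\infty$. No information on the singular part of $\D u$ is needed. For compactness, we construct divergence-free fields by duality and conclude by the argument of Allard's strong constancy lemma \cite{All} (see also \cite{DPR}).

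\medskip

{\bf Structure of the paper.} Section \ref{s:prel} contains the notation, an approximation lemma and the ergodic theorems. The results are stated in Section \ref{s:results}. We construct $\fh$ in Section \ref{s:cell} and prove $\Gamma$-convergence in Section \ref{s:gamma}. Sections \ref{s:comp} and \ref{s:counter} deal with compactness and with weights of infinite mean. Measurability is discussed in the appendix.

\section{Notation and preliminaries}\label{s:prel}

\subsection{General notation}
We fix $d\ge2$ and $m\ge1$. Matrices carry the Frobenius product $\xi:\zeta$ and norm $|\xi|$, and gradients of scalar functions are row vectors. We set $\ell_\xi(x):=\xi x$, $Q_r(x):=x+(-r/2,r/2)^d$ and $Q_r:=Q_r(0)$; a \emph{cube} is a set of this form. The class of bounded open Lipschitz subsets of $\R^d$ is $\A$, and $p'$ is the exponent conjugate to $p$. Functions are $\R^m$-valued unless the context indicates otherwise. The parameter $\e$ runs through an arbitrary positive sequence tending to zero. The exceptional null sets below do not depend on this sequence.

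\subsection{Functions of partially bounded variation}
Given an orthogonal projection $\Pi$ on $\R^{m\times d}$, let
\[
BV^\Pi(A):=\{u\in L^1(A,\R^m):\ \Pi\D u\text{ is a finite Radon measure on }A\}.
\]
For $u\in BV^\Pi(A)$ we write
\begin{equation}\label{e:dec}
\Pi\D u=g\dx+\theta\kappa,
\end{equation}
where $\kappa\ge0$ is singular with respect to the Lebesgue measure and $|\theta|=1$. If $h\colon\R^{m\times d}\to[0,+\infty)$ is Lipschitz, we set
\[
h^\infty(\xi):=\limsup_{t\to+\infty}\frac{h(t\xi)}t,\qquad h(\Pi\D u):=h(g)\dx+h^\infty(\theta)\kappa .
\]
The function $h^\infty$ has the same Lipschitz constant as $h$. The next lemma is a version of the usual strict approximation.

\begin{lemma}\label{l:density}
Let $A\in\A$, $1\le q<\infty$ and $u\in BV^\Pi(A)\cap L^q(A)$. There are $z_\delta\in C_c^\infty(\R^d,\R^m)$ such that $z_\delta\to u$ in $L^q(A)$, $\|z_\delta\|_{L^\infty(A)}\le\|u\|_{L^\infty(A)}$, and
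\[
\limsup_{\delta\to0}\int_A\varphi\,h(\Pi\nabla z_\delta)\dx\le\int_A\varphi\dd h(\Pi\D u)
\]
for every Lipschitz $h\ge0$ and every nonnegative $\varphi\in C(\R^d)$.
\end{lemma}

\begin{proof}
As $A$ is Lipschitz, there are finitely many $\phi_i\in C_c^\infty(\R^d,[0,1])$ with sum $1$ near $\overline A$, and off-centred nonnegative mollifiers $\rho^i_\delta$, such that $x-\supp\rho^i_\delta\subset A$ for $x\in\overline A\cap\supp\phi_i$ and small $\delta$. Extend functions and measures on $A$ by zero, and put $T_\delta:=\sum_i\phi_i\,\rho^i_\delta*$ and $z_\delta:=T_\delta u$. The first two claims are clear. In $A$ we have
\[
\Pi\nabla z_\delta=T_\delta g+T_\delta(\theta\kappa)+\Pi\sum_i(\rho_\delta^i*u-u)\otimes\nabla\phi_i .
\]
The first term tends to $g$ and the last one to $0$ in $L^1(A)$. For every finite measure $\kappa'\ge0$ on $A$ and every continuous $\psi\ge0$,
\begin{equation}\label{e:T}
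\limsup_{\delta\to0}\int_A\psi\,T_\delta\kappa'\dx\le\int_A\psi\dd\kappa'.
\end{equation}
Fix $\eta>0$ and a uniformly continuous $\tilde\theta$ with $|\tilde\theta|\le1$ and $\int|\theta-\tilde\theta|\dd\kappa\le\eta$. With $s_\delta:=T_\delta\kappa$ we obtain $\limsup_\delta\|\Pi\nabla z_\delta-g-s_\delta\tilde\theta\|_{L^1(A)}\le\eta$. Moreover $s_\delta\to0$ a.e., because $\kappa$ is singular.

Let $L$ be the Lipschitz constant of $h$. By Dini's theorem there is $s_\eta$ such that $h(s\xi)-h(0)\le s(h^\infty(\xi)+\eta)$ for $|\xi|\le1$ and $s\ge s_\eta$. Distinguishing whether $s_\delta\le|g|+s_\eta$ or not, we get
\[
h(g+s_\delta\tilde\theta)\le h(g)+s_\delta\big(h^\infty(\tilde\theta)+\eta\big)+2L\min\{s_\delta,|g|+s_\eta\}.
\]
The last term tends to $0$ in $L^1(A)$ by dominated convergence. We conclude by \eqref{e:T}, letting $\eta\to0$.
\end{proof}

\subsection{Ergodic theory}
Let $(\Omega,\F,\P)$ be a complete probability space with a jointly measurable, measure-preserving, ergodic action $(\tau_z)_{z\in\R^d}$. A function $g$ on $\Omega\times\R^d$ is \emph{stationary} if $g(\tau_z\w,x)=g(\w,x+z)$ for all $\w,x,z$. We then write $\E g:=\E[g(\cdot,0)]$ and $g_\e(x):=g(\w,x/\e)$. The same conventions apply to functions with an additional variable $\xi$; in particular $f_\e(\nabla u)$ stands for $f(\w,x/\e,\nabla u(x))$.

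\begin{theorem}[{\cite[Lemma 4.1]{RR}}]\label{t:add}
Let $X\in L^1(\Omega)$. For a.e.\ $\w$ the functions $x\mapsto X(\tau_{x/\e}\w)$ converge to $\E X$ weakly in $L^1(B)$ for every bounded measurable set $B$. In particular, they are equi-integrable on $B$.
\end{theorem}

Applying this also to $|X|^q$, one sees that the convergence is weak in $L^q(B)$ if $X\in L^q(\Omega)$, and weak$^*$ if $q=\infty$.

\begin{theorem}[{\cite{AK}, \cite[Theorem 4.3]{LM}}]\label{t:sub}
Let $\mu\colon\Omega\times\A\to[0,+\infty)$ be measurable in $\w$ and satisfy $\mu(\tau_z\w,A)=\mu(\w,A+z)$. Suppose that $\mu(\w,A)\le\sum_i\mu(\w,A_i)$ whenever finitely many disjoint $A_i\subset A$ cover $A$ up to a null set, and that $\mu(\w,A)\le\int_AX(\tau_x\w)\dx$ for some $X\in L^1(\Omega)$. Then there is a constant $\phi$ such that, for a.e.\ $\w$ and every cube $Q$,
\[
\lim_{t\to+\infty}\frac{\mu(\w,tQ)}{|tQ|}=\phi .
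\]
The convergence also holds in $L^1(\Omega)$.
\end{theorem}

Here the bound by $X$ gives both the convergence in $L^1(\Omega)$ and, by comparing nested cubes, the invariance of the limit, which is therefore constant; cf.\ \cite[Section 4]{RZ}.

\section{Setting of the problem and statement of the main results}\label{s:results}

\begin{assumption}[Admissible integrands]\label{a:1}
The function $f\colon\Omega\times\R^d\times\R^{m\times d}\to[0,+\infty)$ is $\F\otimes\mathcal L^d\otimes\mathcal B^{m\times d}$-measurable and stationary. It satisfies \eqref{i:growth} with $\alpha>0$ and with jointly measurable stationary functions $\Lambda\colon\Omega\times\R^d\to\R^{d\times d}$ and $\lambda\colon\Omega\times\R^d\to[0,+\infty)$ such that
\[
\E|\Lambda|+\E\lambda<+\infty .
\]
\end{assumption}

For $A\in\A$ we define $F_\e(\w)(u,A)$ by \eqref{i:F} if $u\in W^{1,1}(A,\R^m)$, and as $+\infty$ elsewhere in $L^1(A,\R^m)$. The degeneracy of the limit is described by a scalar problem. For $n\in\R^d$ let
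\begin{equation}\label{e:gamma}
\gamma(n):=\lim_{t\to+\infty}\frac1{t^d}\,\E\Big[\inf_{v\in W^{1,1}_0(Q_t,\R)}\int_{Q_t}|(n+\nabla v)\Lambda(\cdot,x)|\dx\Big].
\end{equation}
We shall see that this limit exists and is a seminorm. Let $V:=\{\gamma=0\}^\perp$, let $P$ be the orthogonal projection of $\R^d$ onto $V$, and set $\Pi\xi:=\xi P$. Thus $BV^\Pi(A)$ consists of the functions whose derivatives along $V$ are finite measures.

\begin{theorem}[Homogenization under a first moment]\label{t:main}
Under Assumption \ref{a:1} there is $\widetilde\Omega\in\F$ with $\P(\widetilde\Omega)=1$ for which the following holds.
\begin{enumerate}
\item[i.] For all $\w\in\widetilde\Omega$, $\xi\in\R^{m\times d}$ and cubes $Q$, the limit
\begin{equation}\label{e:cell}
\fh(\xi):=\lim_{t\to+\infty}\ \inf_{v\in W_0^{1,1}(tQ,\R^m)}\fint_{tQ}f(\w,x,\xi+\nabla v)\dx
\end{equation}
exists and is independent of $\w$ and $Q$.
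\item[ii.] The function $\fh$ is Lipschitz and quasiconvex, and for some $c>0$
\[
c|\xi P|\le\fh(\xi)=\fh(\xi P)\le\E|\xi P\Lambda|+\E\lambda\qquad\text{for all }\xi\in\R^{m\times d}.
\]
\item[iii.] For all $\w\in\widetilde\Omega$ and $A\in\A$, the functionals $F_\e(\w)(\cdot,A)$ $\Gamma$-converge in $L^1(A,\R^m)$ to
\begin{equation}\label{e:Fhom}
\Fh(u,A):=\begin{cases}\displaystyle\int_A\fh(g)\dx+\int_A\fh^\infty(\theta)\dd\kappa&\text{if }u\in BV^\Pi(A),\\[2mm]+\infty&\text{otherwise,}\end{cases}
\end{equation}
where $g,\theta,\kappa$ are as in \eqref{e:dec}.
\end{enumerate}
\end{theorem}

Since the functionals only see the values of $u$ in $A$, one may equally use the topology of $L^1_{\rm loc}(\R^d,\R^m)$, as in \cite{RZ}.

\begin{remark}[The subspace $V$]\label{r:V}
a) If $|\Lambda^{-1}|\le C$, then $\gamma(n)\ge|n|/C$ by Jensen's inequality. So $V=\R^d$ and $BV^\Pi=BV$, and we recover \cite[Theorem 3.1]{RZ}.

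b) Let $\Lambda=b(\w,x_1)I$, where $0<\E b<+\infty$ and $b\ge0$ has essential infimum $0$, as in the laminate of \cite{RZ}. Jensen's inequality on hyperplanes gives $\gamma(n)\ge\E b\,|(n_2,\dots,n_d)|$. Competitors that vary only where $b$ is small give $\gamma(e_1)=0$. Hence $V=e_1^\perp$.

c) Let $\Lambda=bI$, where $b\ge0$ takes independent, identically distributed, integrable values on the cells of a randomly shifted unit grid. Suppose that $\P(b>0)$ exceeds the site percolation threshold of $\Z^2$. For small $\delta$, with high probability, a planar layer of $k\times k$ cells contains at least $ck$ disjoint crossings in direction $e_1$ on which $b>\delta$ \cite[Theorem 11.1]{K}. By Poincar\'e's inequality on adjacent cells, each crossing contributes at least $c\delta k$ to the cell problem for $e_1$. Hence $\gamma(e_1)>0$, and $V=\R^d$ by cubic symmetry. The limit is then coercive on $BV$, although $\Lambda$ may vanish with positive probability.
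\end{remark}

The remaining moment condition cannot be relaxed in any way.

\begin{theorem}[Necessity of the first moment]\label{t:moment}
Let $\mathfrak p$ be a probability measure on $[0,+\infty)$ with infinite mean. There is a stationary ergodic weight $b$, locally bounded in $x$, such that $b(\cdot,0)$ has law $\mathfrak p$ and $f=b|\xi|$ has the following property. For every $A\in\A$ there are deterministic sequences $\e_j',\e_j''\to0$ such that, almost surely, at $u(x)=x_2e_1$,
\[
\Gamma\text{-}\limsup_jF_{\e_j'}(\w)(u,A)<+\infty,\qquad\Gamma\text{-}\liminf_jF_{\e_j''}(\w)(u,A)=+\infty .
\]
In particular, almost surely $F_\e(\w)(\cdot,A)$ has no $\Gamma$-limit in $L^1$ as $\e\to0$.
\end{theorem}

For compactness we need the medium to be connected, in a purely qualitative sense.

\begin{assumption}[Connected medium]\label{a:2}
There are open sets $G(\w)\subset\R^d$, with $\one_{G(\w)}(x)$ jointly measurable and stationary, such that almost surely $G(\w)$ is non-empty and connected, $\Lambda(\w,\cdot)=0$ outside $G(\w)$, and $\Lambda(\w,\cdot)^{-1}\in L^\infty_{\rm loc}(G(\w))$.
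\end{assumption}

\begin{theorem}[Compactness]\label{t:comp}
Let Assumptions \ref{a:1} and \ref{a:2} hold. For a.e.\ $\w$ and every non-empty $A\in\A$ the following are equivalent.
\begin{enumerate}
\item[i.] $V=\R^d$.
\item[ii.] Whenever $\sup_\e\big(\|u_\e\|_{L^1(A)}+F_\e(\w)(u_\e,A)\big)<+\infty$, there is $u\in L^1(A)$ such that, along a subsequence, $(u_\e-u)\one_{\e G(\w)}\to0$ in measure in $A$.
\end{enumerate}
In this case $u\in BV(A,\R^m)$, and $\Fh(u,A)\le\liminf_\e F_\e(\w)(u_\e,A)$ along that subsequence.
\end{theorem}

For instance, let $G=V=\R^d$, as for the checkerboard of Remark \ref{r:V}~c) with $b>0$, and let $u_0\in L^2(A)$. Then almost minimizers of $F_\e(\w)(u,A)+\int_A|u-u_0|^2$ converge in $L^1(A)$, up to subsequences, to minimizers of $\Fh(u,A)+\int_A|u-u_0|^2$. This follows from Theorem \ref{t:comp} and the $L^2$-convergent recovery sequences of Proposition \ref{p:ub}.

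\subsection{General seminorms}
We shall work in a wider framework, which contains Assumption \ref{a:1} as the case (a) with $p=\infty$.

\begin{assumption}\label{a:3}
Let $1\le p\le\infty$. The nonnegative functions $f,N,\lambda$ are jointly measurable and stationary, $N(\w,x,\cdot)$ is a seminorm on $\R^{m\times d}$, and
\[
0\le f(\w,x,\xi)\le N(\w,x,\xi)+\lambda(\w,x).
\]
With $a(\w,x):=\max_{|\xi|\le1}N(\w,x,\xi)$ we have $a(\cdot,0)\in L^{p'}(\Omega)$ and $\lambda(\cdot,0)\in L^1(\Omega)$. Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $N(\w,x,\xi)=|\xi\Lambda(\w,x)|$ for a $d\times d$ matrix $\Lambda(\w,x)$;
\item[(b)] $|f(\w,x,\xi)-f(\w,x,\zeta)|\le N(\w,x,\xi-\zeta)$ for all $\w,x,\xi,\zeta$.
\end{enumerate}
\end{assumption}

After discarding an invariant null set, $a(\w,\cdot)\in L^{p'}_{\rm loc}$ and $\lambda(\w,\cdot)\in L^1_{\rm loc}$ for all $\w$. For bounded open $A$ let
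\[
W_\e(A):=\{u\in W^{1,1}(A)\cap L^p(A):N_\e(\nabla u)\in L^1(A)\},\qquad W^0_\e(A):=W_\e(A)\cap W^{1,1}_0(A).
\]
These vector spaces depend on $\w$ and are stable under multiplication by Lipschitz functions. Define $\fh$ by \eqref{e:cell} with $v\in W^0_1(tQ)$, and define $\Nh$ in the same way from $N$. Let $\Pi$ be the orthogonal projection onto $\{\Nh=0\}^\perp$, and let $\Fh$ be given by \eqref{e:Fhom}. Lemma \ref{l:cell} shows that this agrees with the previous notation under Assumption \ref{a:1}.

\begin{theorem}[General seminorms]\label{t:semi}
Let Assumption \ref{a:3} hold. Consider the functionals given by \eqref{i:F} on $W_\e(A)$ and by $+\infty$ elsewhere in $L^p(A)$. For a.e.\ $\w$ and every $A\in\A$, their $\Gamma$-limit in $L^p(A)$ exists and equals $\Fh(u,A)$ at every $u\in BV^\Pi(A)\cap L^p(A)$. If $f\ge\alpha N$ for some $\alpha>0$, this holds at every $u\in L^p(A)$. For $p=\infty$, convergence is understood as $L^1$-convergence with a uniform bound in $L^\infty$.
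\end{theorem}

No ellipticity or constant rank condition is imposed on $N$ or $\Pi$. Note that $BV\subset BV^\Pi$, so on $BV\cap L^p$ the limit is identified without any lower bound on $f$. If $f\ge\alpha N$ fails, we make no claim outside $BV^\Pi$.

\begin{remark}[Optimality of the exponent $p'$]\label{r:dual}
Let $p<\infty$ and $m\ge2$. Let $b=b(\w,x_2)\ge1$ be stationary with $b(\cdot,0)\in L^1(\Omega)\setminus L^{p'}(\Omega)$, and take $f=N=|b\,\xi_{11}+\xi_{22}|$. The integral of $b\,\partial_1v^1+\partial_2v^2$ vanishes for $v\in W_1^0$, so $\fh(e_2\otimes e_2)=1$. Almost surely $\|b_\e\|_{L^{p'}(I)}\to+\infty$ for every interval $I$. By duality, there are partitions of $(0,1)$ into intervals $I$ with mesh tending to zero, and Lipschitz functions $w_\e\ge0$, such that $\int_Ib_\e w_\e=|I|$ for each $I$ and $\|w_\e\|_{L^p(0,1)}\to0$. The maps
\[
u_\e(x):=-x_1w_\e(x_2)\,e_1+\Big(\int_0^{x_2}b_\e w_\e\Big)e_2
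\]
have zero energy and converge to $x_2e_2$ in $L^p((0,1)^d)$. So Theorem \ref{t:semi} fails without $a(\cdot,0)\in L^{p'}(\Omega)$. In particular, Theorem \ref{t:main} does not extend from $|\xi\Lambda|$ to all seminorms with a first moment.
\end{remark}

\section{Existence of $\fh$}\label{s:cell}

\begin{lemma}[Cell formula]\label{l:cell}
Under Assumption \ref{a:3} set
\[
\mu_\xi(\w,A):=\inf_{v\in W^0_1(A)}\int_Af(\w,x,\xi+\nabla v)\dx .
\]
There is a continuous function $\fh$ such that, for a.e.\ $\w$, we have $\mu_\xi(\w,tQ)/|tQ|\to\fh(\xi)$ for all $\xi$ and all cubes $Q$. For fixed $\xi$ and $Q$ the convergence also holds in $L^1(\Omega)$. The function $\Nh$ is a seminorm, and $\Nh(\xi)\le\E N(\xi)\le\E a\,|\xi|$.

Under Assumption \ref{a:1}, with $p=\infty$, the infimum may be taken over $W_0^{1,1}(A)$. Moreover, $\gamma$ is a well-defined seminorm, and $\Nh(\xi)=0$ if and only if $\xi P=0$.
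\end{lemma}

\begin{proof}
The function $\mu_\xi$ is measurable by Lemma \ref{l:meas}, and it is covariant under translations. It is subadditive because competitors can be extended by zero, and it is bounded by $\int_A(a|\xi|+\lambda)\dx$. Theorem \ref{t:sub} defines $\fh(\xi)$, with an exceptional set depending on $\xi$.

Let $|\xi-\zeta|\le\delta\le1$, $Q=Q_r(x_0)$ and $Q'=Q_{(1+\delta)r}(x_0)$. Take a cut-off $\chi$ between $tQ$ and $tQ'$ with $|\nabla\chi|\le2/(\delta rt)$. If $v\in W_1^0(tQ)$, then $v':=v+\chi\,(\xi-\zeta)(x-tx_0)$ belongs to $W_1^0(tQ')$. We have $\zeta+\nabla v'=\xi+\nabla v$ in $tQ$, and $|\zeta+\nabla v'|\le|\xi|+C$ elsewhere. Hence
\begin{equation}\label{e:nested}
\mu_\zeta(\w,tQ')\le\mu_\xi(\w,tQ)+(|\xi|+C)\int_{tQ'\setminus tQ}(a+\lambda)\dx .
\end{equation}
By Theorem \ref{t:add}, $\fh(\zeta)\le\fh(\xi)+C(1+|\xi|)\delta$, so $\fh$ is continuous. Now use \eqref{e:nested} to compare any $\xi$ with rational matrices on a slightly larger and a slightly smaller cube. This gives the convergence for all $\xi$ outside a single null set. For the integrand $N$, the map $\xi\mapsto\mu_\xi(\w,A)$ is a seminorm, and so is its limit. The bound on $\Nh$ follows by taking $v=0$.

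Let Assumption \ref{a:1} hold, and let $v\in W_0^{1,1}(A)$ have finite energy. Then $|\nabla v\Lambda|\in L^1(A)$. Truncating each component of $v$ at level $\pm M$ does not increase $|\nabla v\Lambda|$, and it changes $\nabla v$ only on $\{|v|>M\}$. So the energies converge as $M\to+\infty$ by dominated convergence, and the two infima agree. The case $m=1$, $f=N$ gives the existence of $\gamma$. Finally, if $\xi^i$ are the rows of $\xi$, then $\max_i|\xi^i\Lambda|\le|\xi\Lambda|\le\sum_i|\xi^i\Lambda|$. Therefore $\max_i\gamma(\xi^i)\le\Nh(\xi)\le\sum_i\gamma(\xi^i)$.
\end{proof}

\section{$\Gamma$-convergence}\label{s:gamma}

Throughout this section Assumption \ref{a:3} is in force and $A\in\A$. Note that $N$ itself satisfies that assumption, with (b). We fix $\w$ such that Lemma \ref{l:cell} holds for $f$ and $N$, and Theorem \ref{t:add} holds for $a$, $\lambda$ and the countably many random variables introduced below. In particular,
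\begin{equation}\label{e:weak}
\lim_{\e\to0}\int_Aa_\e|w|\dx=\E a\int_A|w|\dx\qquad\text{for all }w\in L^p(A).
\end{equation}
Moreover, $w_\e\to0$ in $L^p(A)$ implies $\int_Aa_\e|w_\e|\dx\to0$. For $p=\infty$, bounded convergence in measure suffices for this, by equi-integrability.

We begin with two estimates at fixed $\e$. In both, the transitions take place on a set that is small \emph{for this given $\e$}, which is why no lower bound on $f$ is needed.

\begin{lemma}[Fundamental estimate]\label{l:cut}
Let $u,v\in W_\e(A)$, $0\le\varphi\in L^\infty(A)$ and $\eta>0$, and let $\psi\colon\R^d\to[0,1]$ be Lipschitz. There is a Lipschitz function $\chi\colon\R^d\to[0,1]$, vanishing on $\{\psi=0\}$, such that $w:=\chi u+(1-\chi)v$ satisfies
\[
\int_A\varphi f_\e(\nabla w)\dx\le\int_A\varphi\Big(\psi f_\e(\nabla u)+(1-\psi)f_\e(\nabla v)+a_\e|\nabla\psi||u-v|\Big)\dx+\eta .
\]
\end{lemma}

\begin{proof}
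For $t,h\in(0,1)$ let $\chi:=\min\{1,(\psi-t)_+/h\}$. Then, a.e.\ in $A$,
\[
f_\e(\nabla w)\le\one_{\{\psi\ge t+h\}}f_\e(\nabla u)+\one_{\{\psi\le t\}}f_\e(\nabla v)+\one_{\{t<\psi<t+h\}}\Big(Y+\frac{a_\e}h|\nabla\psi||u-v|\Big),
\]
where $Y:=N_\e(\nabla u)+N_\e(\nabla v)+\lambda_\e\in L^1(A)$. The integrals of the three indicator functions over $t\in(0,1)$ are at most $\psi$, $1-\psi$ and $h$. So the claim holds on average over $t$, hence for some $t$, as soon as $h\int_A\varphi Y\dx\le\eta$.
\end{proof}

\begin{lemma}[Addition of competitors]\label{l:stair}
Let $u,v\in W_\e(A)$, $0\le\varphi\in L^\infty(A)$ and $\eta>0$. There is $\tilde v\in W_\e(A)$ with $|\tilde v-v|\le\sqrt m\,\eta$ and
\[
\int_A\varphi f_\e(\nabla u+\nabla\tilde v)\dx\le\int_A\varphi\big(f_\e(\nabla u)+\sqrt m\,N_\e(\nabla v)\big)\dx+\eta .
\]
\end{lemma}

\begin{proof}
In case (b) take $\tilde v=v$. In case (a), for $t\in(0,\eta)$ and $h\in(0,1)$ let
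\[
E:=t+\eta\Z+(0,\eta h),\qquad S(s):=\frac1h\int_0^s\one_E .
\]
The function $S$ is Lipschitz, nondecreasing and fixes $\eta\Z$, so $|S(s)-s|\le\eta$. Put $\tilde v^i:=S(v^i)$. Then $\nabla\tilde v^i=h^{-1}\one_E(v^i)\nabla v^i$, so $\tilde v\in W_\e(A)$ and
\[
f_\e(\nabla u+\nabla\tilde v)\le f_\e(\nabla u)+\sum_{i=1}^m\one_E(v^i)\Big(N_\e(\nabla u)+\lambda_\e+\frac1h|\nabla v^i\Lambda_\e|\Big).
\]
The average of $\one_E(v^i(x))$ over $t$ is $h$, and $\sum_i|\nabla v^i\Lambda_\e|\le\sqrt m\,N_\e(\nabla v)$. It remains to choose $h$ small and then a suitable $t$.
\end{proof}

Next we construct recovery sequences for smooth functions. Without coercivity there is no Poincar\'e inequality for the minimizers of the cell problem, so we solve this problem on cubes of size comparable to $\e$.

\begin{lemma}\label{l:rec}
Let $0\le\varphi\in C(\R^d)$.
\begin{enumerate}
\item[i.] If $U$ is bounded and open and $\xi$ is rational, there are $v_\e\in W_\e^0(U)$ with $\|v_\e\|_{L^p}\to0$ and $\limsup_\e\int_U\varphi f_\e(\xi+\nabla v_\e)\dx\le\fh(\xi)\int_U\varphi\dx$.
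\item[ii.] If $z\in C^\infty(\R^d,\R^m)$, there are $z_\e\in W_\e(A)$ with $\|z_\e-z\|_{L^p(A)}\to0$ and $\limsup_\e\int_A\varphi f_\e(\nabla z_\e)\dx\le\int_A\varphi\fh(\nabla z)\dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k,R\in\N$ let
\[
X(\w):=\inf\Big\{\fint_{Q_k}f(\w,x,\xi+\nabla v)\dx:\ v\in W_1^0(Q_k),\ \|v\|_{L^p}\le R\Big\}.
\]
Given $\eta>0$, Lemma \ref{l:cell} and dominated convergence provide first $k$ and then $R$ with $\E X\le\fh(\xi)+\eta$. Let $\varphi^\e(x):=\sup_{Q_{\e k}(x)}\varphi$, and for $y\in Q_{\e k}$ let $Z_y:=\{x\in y+\e k\Z^d:Q_{\e k}(x)\subset U\}$. Averaging over $y$, we find $y=y(\e)$ such that
\[
\sum_{x\in Z_y}(\e k)^d\varphi^\e(x)X(\tau_{x/\e}\w)\le\int_U\varphi^\e(x)X(\tau_{x/\e}\w)\dx .
\]
The right-hand side tends to $\E X\int_U\varphi\dx$ by Theorem \ref{t:add}. On $Q_{\e k}(x)$, $x\in Z_y$, set $v_\e:=\e v_x((\cdot-x)/\e)$, where $v_x$ realizes $X(\tau_{x/\e}\w)$ up to $\eta$. Set $v_\e:=0$ elsewhere. Then $\|v_\e\|_{L^p}\le CR\e$. The uncovered part of $U$ has vanishing measure, so its energy vanishes by the equi-integrability of $a_\e+\lambda_\e$. Thus
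\[
\limsup_{\e\to0}\int_U\varphi f_\e(\xi+\nabla v_\e)\dx\le(\fh(\xi)+2\eta)\int_U\varphi\dx,
\]
and a diagonal argument proves i.

For ii, approximate $z$ in $W^{1,\infty}(A)$ by continuous piecewise affine functions with rational gradients. Apply i in the intersection of $A$ with each open simplex, use the continuity of $\fh$, and diagonalize.
\end{proof}

We now collect these estimates in a localized $\Gamma$-limsup. For $u\in L^p(A)$ and $0\le\varphi\in C_c^\infty(A)$, define, along the given sequence $\e\to0$,
\[
\cH(u,\varphi):=\inf\Big\{\limsup_{\e\to0}\int_A\varphi f_\e(\nabla u_\e)\dx:\ u_\e\in W_\e(A),\ \int_Aa_\e|u_\e-u|\dx\to0\Big\}.
\]
Let $\cN$ be the same quantity for the integrand $N$; it is subadditive in $u$. By \eqref{e:weak} and a diagonal argument, $\cH(\cdot,\varphi)$ is lower semicontinuous on $L^p(A)$ with respect to $L^1$-convergence. We set $L:=\sqrt m\,\E a$.

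\begin{lemma}\label{l:H}
The function $\fh$ is quasiconvex, and
\begin{equation}\label{e:lip}
|\fh(\xi)-\fh(\zeta)|\le\sqrt m\,\Nh(\xi-\zeta)\le L|\Pi(\xi-\zeta)| .
\end{equation}
For $u\in L^p(A)$, $v\in BV^\Pi(A)\cap L^p(A)$, $\psi\in C^\infty(\R^d,[0,1])$ and $\xi\in\R^{m\times d}$ we have
\begin{align}
\cH(v,\varphi)&\le\int_A\varphi\dd\fh(\Pi\D v),\tag{H1}\label{H1}\\
\cH(u+v,\varphi)&\le\cH(u,\varphi)+L\int_A\varphi\dd|\Pi\D v|,\tag{H2}\label{H2}\\
\cH(u,\varphi)&\le\cH(u,\varphi\psi)+\cH(u,\varphi(1-\psi)),\tag{H3}\label{H3}\\
\fh(\xi)\int_A\varphi\dx&\le\cH(\ell_\xi+u,\varphi)+\E a\int_A|\nabla\varphi||u|\dx.\tag{H4}\label{H4}
\end{align}
\end{lemma}

\begin{proof}
To prove \eqref{H3}, apply Lemma \ref{l:cut} with $\eta=\e$ to two sequences that are almost optimal for the terms on the right. The glued sequence is admissible for $\cH(u,\varphi)$, and the error term vanishes in the limit. In the same way, Lemma \ref{l:stair} with $\eta=\e$ gives
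\begin{equation}\label{e:sum}
\cH(u+w,\varphi)\le\cH(u,\varphi)+\sqrt m\,\cN(w,\varphi)\qquad\text{for all }w\in L^p(A).
\end{equation}

For \eqref{H4} we may assume $\varphi\le1$ by homogeneity. We may also assume that $\xi$ is rational, since $\ell_\xi+u=\ell_\zeta+(u+\ell_{\xi-\zeta})$ and $\fh$ is continuous. Let $Q\supset\overline A$ be a cube, and let $v_\e\in W^0_\e(Q)$ be given by Lemma \ref{l:rec}~i with the weight $1-\varphi$. Let $(u_\e)$ be admissible for $\cH(\ell_\xi+u,\varphi)$. Glue $u_\e$ to $\ell_\xi+v_\e$ by Lemma \ref{l:cut}, with weight $1$, $\psi=\varphi$ and $\eta=\e$. The result equals $\ell_\xi+v_\e$ outside $\supp\varphi$, so it extends to an element of $\ell_\xi+W_\e^0(Q)$. Lemma \ref{l:cell} and \eqref{e:weak} yield
\[
\fh(\xi)|Q|\le\limsup_{\e\to0}\int_A\varphi f_\e(\nabla u_\e)\dx+\fh(\xi)\int_Q(1-\varphi)\dx+\E a\int_A|\nabla\varphi||u|\dx,
\]
which gives \eqref{H4}.

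By Lemma \ref{l:rec}~ii, $\cH(z,\varphi)\le\int_A\varphi\fh(\nabla z)\dx$ for smooth $z$, and likewise for $\cN$. Together with \eqref{H4} and \eqref{e:sum}, this gives
\[
\fh(\xi)\int_A\varphi\dx\le\cH(\ell_\zeta+\ell_{\xi-\zeta},\varphi)\le\big(\fh(\zeta)+\sqrt m\,\Nh(\xi-\zeta)\big)\int_A\varphi\dx,
\]
hence \eqref{e:lip}. Quasiconvexity follows from \eqref{H4} and the bound for smooth functions, taking $u\in C_c^\infty(A)$ and $\varphi=1$ near $\supp u$. By \eqref{e:lip}, $\fh$ is Lipschitz and $\fh=\fh\circ\Pi$. So \eqref{H1} follows from the smooth case, Lemma \ref{l:density} and lower semicontinuity. Finally, \eqref{H2} follows from \eqref{e:sum} and from \eqref{H1} for $\cN$.
\end{proof}

\begin{proposition}[Upper bound]\label{p:ub}
Let $1\le q\le p$, $q<\infty$, and $u\in BV^\Pi(A)\cap L^q(A)$. There are $u_\e\in W_\e(A)$ with $u_\e\to u$ in $L^q(A)$ and
\[
\limsup_{\e\to0}\int_Af_\e(\nabla u_\e)\dx\le\Fh(u,A).
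\]
If $p=\infty$ and $u$ is bounded, then $(u_\e)$ can be taken bounded in $L^\infty(A)$.
\end{proposition}

\begin{proof}
Combine Lemma \ref{l:density} for $h=\fh$ with Lemma \ref{l:rec}~ii, both with $\varphi=1$, and diagonalize.
\end{proof}

\begin{proposition}[Lower bound]\label{p:lb}
Let $u\in L^p(A)$ and $u_\e\in W_\e(A)$ satisfy $\int_Aa_\e|u_\e-u|\dx\to0$. Suppose that $u\in BV^\Pi(A)$, or that $f\ge\alpha N$ for some $\alpha>0$. Then
\[
\Fh(u,A)\le\liminf_{\e\to0}\int_Af_\e(\nabla u_\e)\dx .
\]
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the liminf is a finite limit, and that $f_\e(\nabla u_\e)\dx$ converges weakly$^*$ in $A$ to a finite measure $\nu$. We define $\cH$ and $\cN$ along this subsequence, so that
\begin{equation}\label{e:nu}
\cH(u,\varphi)\le\int_A\varphi\dd\nu\qquad\text{for all }0\le\varphi\in C_c^\infty(A).
\end{equation}
It suffices to prove that $u\in BV^\Pi(A)$ and $\fh(\Pi\D u)\le\nu$. Below, $z$ denotes a function in $C^\infty(\R^d,\R^m)$.

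\smallskip
\textbf{Step 1:} \emph{If $f\ge\alpha N$, then $u\in BV^\Pi(A)$.}

In this case $\cN(u,\varphi)\le\alpha^{-1}\int\varphi\dd\nu$. Let $\Nh$ be differentiable at $\xi$, with gradient $\sigma$. Apply \eqref{H4} for $\cN$ to $\ell_{t\xi}+u-z$. Using the subadditivity of $\cN$, and \eqref{H1} for $\ell_{t\xi}-z$, we find
\[
\int_A\varphi\big(\Nh(t\xi)-\Nh(t\xi-\nabla z)\big)\dx\le\frac1\alpha\int_A\varphi\dd\nu+\E a\int_A|\nabla\varphi||u-z|\dx .
\]
As $t\to+\infty$, the left-hand side tends to $\int_A\varphi\,\sigma:\nabla z\dx$. Letting then $z\to u$ in $L^1(A)$, we obtain $\sigma:\D u\le\nu/\alpha$ in the sense of distributions. The same holds for $-\sigma$, so $\sigma:\D u$ is a finite measure. These gradients $\sigma$ span the range of $\Pi$. Indeed, if $\zeta$ is orthogonal to all of them, the Lipschitz function $\Nh$ is constant along $\zeta$, so $\Nh(\zeta)=0$. Hence $u\in BV^\Pi(A)$.

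From now on we use the decomposition \eqref{e:dec}.

\smallskip
\textbf{Step 2:} \emph{The absolutely continuous part.}

Write $\ell_\xi=u+(\ell_\xi-u)$. By \eqref{H4}, \eqref{H2} and \eqref{e:nu},
\[
\fh(\xi)\dx\le\nu+L\,|\Pi\xi\dx-\Pi\D u|
\]
as measures on $A$. Hence, at a.e.\ point, $\fh(\xi)\le\frac{\mathrm d\nu}{\mathrm dx}+L|\Pi\xi-g|$ for all rational $\xi$. Letting $\xi\to g(x)$ gives $\fh(g)\le\frac{\mathrm d\nu}{\mathrm dx}$ a.e.

\smallskip
\textbf{Step 3:} \emph{The singular part.}

Let $\zeta\in\R^{m\times d}$ and $w:=\ell_\zeta+u-z$. We use \eqref{H2} twice, regarding first $\ell_\zeta-z$ and then $u$ as the perturbation. With \eqref{e:nu} and \eqref{H1}, this gives for $\psi\in C^\infty(\R^d,[0,1])$
\begin{align*}
\cH(w,\varphi\psi)&\le\int_A\varphi\dd\nu+L\int_A\varphi\psi|\zeta-\nabla z|\dx,\\
\cH(w,\varphi(1-\psi))&\le\int_A\varphi\fh(\zeta-\nabla z)\dx+L\int_A\varphi(1-\psi)\dd|\Pi\D u| .
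\end{align*}
Since $\kappa$ is singular, we can let $\psi\to0$ in $L^1(A)$ and $\psi\to1$ in $L^1(\kappa)$ simultaneously. Then \eqref{H3} and \eqref{H4} yield
\begin{equation}\label{e:key}
\int_A\varphi\big(\fh(\zeta)-\fh(\zeta-\nabla z)\big)\dx\le\mathcal R(z),
\end{equation}
where
\[
\mathcal R(z):=\int_A\varphi\dd\nu+L\int_A\varphi|g|\dx+\E a\int_A|\nabla\varphi||u-z|\dx
\]
does not depend on $\zeta$.

Fix $\xi$ in the range of $\Pi$ with $|\xi|=1$. Set $\Pi_\xi\zeta:=\Pi\zeta-(\xi:\zeta)\xi$, $s:=\xi:\nabla z$ and $h(t):=\fh(t\xi)$. By \eqref{e:lip}, $h$ is $L$-Lipschitz and $\fh(t\xi-\nabla z)\le h(t-s)+L|\Pi_\xi\nabla z|$. Moreover, whatever the sign of $s$,
\[
\int_0^T\big(h(t)-h(t-s)\big)\dd t=\int_{T-s}^Th-\int_{-s}^0h\ \ge\ s\big(h(T)-h(0)\big)-Ls^2 .
\]
Take $\zeta=t\xi$ in \eqref{e:key} and average over $t\in(0,T)$. Let $T\to+\infty$ along a sequence for which $h(T)/T\to\fh^\infty(\xi)$. Since $s$ is bounded on $A$, we obtain
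\[
\fh^\infty(\xi)\int_A\varphi\,\xi:\nabla z\dx\le\mathcal R(z)+L\int_A\varphi|\Pi_\xi\nabla z|\dx .
\]
Now choose $z=\rho_\delta*(u\one_A)$ with a standard mollifier. For small $\delta$ we have $\Pi\nabla z=\rho_\delta*\Pi\D u$ on $\supp\varphi$. Letting $\delta\to0$ and varying $\varphi$, we get
\[
\fh^\infty(\xi)\;\xi:\Pi\D u\le\nu+L|g|\dx+L\,|\Pi_\xi\Pi\D u|
\]
as measures on $A$. Take densities with respect to $\kappa$. At $\kappa$-a.e.\ point,
\[
\fh^\infty(\xi)\;\xi:\theta\le\frac{\mathrm d\nu}{\mathrm d\kappa}+L|\Pi_\xi\theta|
\]
for all $\xi$ in a countable dense subset of the unit sphere of the range of $\Pi$. Letting $\xi\to\theta(x)$ gives $\fh^\infty(\theta)\le\frac{\mathrm d\nu}{\mathrm d\kappa}$. Together with Step 2, this proves $\fh(\Pi\D u)\le\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:semi}]
The convergence in the statement implies $\int_Aa_\e|u_\e-u|\dx\to0$. So the result follows from Propositions \ref{p:ub} and \ref{p:lb}.
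\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We take $p=\infty$ and $N=|\xi\Lambda|$. Statement i is contained in Lemma \ref{l:cell}. Statement ii follows from Lemmas \ref{l:cell} and \ref{l:H}, since $\alpha\Nh\le\fh\le\Nh+\E\lambda$. The limsup inequality in iii is Proposition \ref{p:ub} with $q=1$.

Next, $\Fh(\cdot,A)$ is lower semicontinuous on $L^1(A)$. Indeed, the deterministic integrand $\fh$ satisfies Assumption \ref{a:3}~(b) with $p=1$ and the seminorm $\sqrt m\,\Nh$. By quasiconvexity, $\fh$ and $\Nh$ coincide with their own homogenizations. So $\Fh(\cdot,A)$ is a $\Gamma$-limit in $L^1(A)$ by Theorem \ref{t:semi}.

We prove the liminf inequality under the hypothesis, weaker than $L^1$-convergence, that
\begin{equation}\label{e:weakconv}
u\in L^1(A),\qquad\sup_\e\|u_\e\|_{L^1(A)}<+\infty,\qquad(u_\e-u)\one_{\{a_\e>0\}}\to0\ \text{ in measure}.
\end{equation}
We may assume that $F_\e(\w)(u_\e,A)$ has a finite limit $F_0$. Let $\beta\in C^\infty(\R,[0,1])$ equal $1$ on $[0,1]$ and $0$ on $[2,+\infty)$, and set $T_k(y):=\beta(2^{-k}|y|)y$ for $y\in\R^m$. Since $|\nabla T_k|\le C$, we have $|\nabla(T_k(u_\e))\Lambda_\e|\le C|\nabla u_\e\Lambda_\e|$. Thus $T_k(u_\e)\in W_\e(A)$ and, by \eqref{i:growth},
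\[
f_\e(\nabla T_k(u_\e))\le f_\e(\nabla u_\e)+\frac C\alpha\one_{\{2^k<|u_\e|\le2^{k+1}\}}f_\e(\nabla u_\e)+\lambda_\e\one_{\{|u_\e|>2^k\}} .
\]
Given $K\in\N$, there is therefore $k\in\{K,\dots,2K-1\}$ such that, along a subsequence,
\[
\int_Af_\e(\nabla T_k(u_\e))\dx\le\Big(1+\frac C{\alpha K}\Big)F_\e(\w)(u_\e,A)+r_K,\qquad r_K:=\sup_\e\int_{\{|u_\e|>2^K\}}\lambda_\e\dx .
\]
By \eqref{e:weakconv} and equi-integrability, $\int_Aa_\e|T_k(u_\e)-T_k(u)|\dx\to0$ as $\e\to0$, and $r_K\to0$ as $K\to+\infty$. Proposition \ref{p:lb} gives
\[
\Fh(T_k(u),A)\le\Big(1+\frac C{\alpha K}\Big)F_0+r_K .
\]
As $K\to+\infty$ we have $T_k(u)\to u$ in $L^1(A)$, and lower semicontinuity yields $\Fh(u,A)\le F_0$.
\end{proof}

\section{Compactness}\label{s:comp}

Here Assumptions \ref{a:1} and \ref{a:2} hold, and $W_\e$ refers to scalar functions, with $p=\infty$. Let $G_\e:=\e G(\w)$ and $\vartheta:=\P(0\in G)$. Then $\vartheta>0$, because $G$ is open and non-empty, and $\one_{G_\e}\to\vartheta$ weakly$^*$. For a cube $Q$ and $R\in\N$ we set
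\[
Q^{R,\e}:=\{x:Q_{R\e}(x)\subset Q\},\qquad M_Rh(x):=\fint_{Q_{R\e}(x)}h\dd y\quad\text{for }x\in Q^{R,\e}.
\]
The first lemma provides divergence-free fields whose microscopic averages are almost constant.

\begin{lemma}\label{l:flux}
Let $\gamma$ be differentiable at $n$, and let $\sigma:=\nabla\gamma(n)$. For a.e.\ $\w$ and every cube $Q$ there are $\sigma_\e\in L^1(Q,\R^d)$ such that
\begin{enumerate}
\item[i.] $|\zeta\cdot\sigma_\e|\le|\zeta\Lambda_\e|$ for all $\zeta\in\R^d$; in particular $|\sigma_\e|\le a_\e$;
\item[ii.] $\dive(v\sigma_\e)=\nabla v\cdot\sigma_\e$ in $Q$ for all $v\in W_\e(Q)$;
\item[iii.] $\lim_{R\to+\infty}\limsup_{\e\to0}\int_{Q^{R,\e}}|M_R\sigma_\e-\sigma|\dx=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_\e(\zeta,Q):=\inf_{v\in W_\e^0(Q)}\fint_Q|(\zeta+\nabla v)\Lambda_\e|\dx$. Then $|Q|\gamma_\e(n,Q)$ is the distance in $L^1(Q,\R^d)$ from $n\Lambda_\e$ to the subspace $\{\nabla v\Lambda_\e:v\in W^0_\e(Q)\}$. The Hahn--Banach theorem gives a field $\beta_\e$ with $|\beta_\e|\le1$ such that $\sigma_\e:=\Lambda_\e\beta_\e$ satisfies
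\[
\int_Q\nabla v\cdot\sigma_\e\dx=0\quad\text{for all }v\in W_\e^0(Q),\qquad\fint_Qn\cdot\sigma_\e\dx=\gamma_\e(n,Q).
\]
Then i is clear, and ii follows by testing with $\varphi v$, $\varphi\in C_c^\infty(Q)$. Testing with functions in $W^0_\e(Q_{R\e}(x))$ shows that
\[
\zeta\cdot M_R\sigma_\e(x)\le\gamma_\e(\zeta,Q_{R\e}(x))=Y_{R,\zeta}(\tau_{x/\e}\w),\qquad\text{where }Y_{R,\zeta}:=\gamma_1(\zeta,Q_R).
\]
Fix $l\in\N$, and let $r_\e(x)$ be the sum of $|Y_{R,\zeta}(\tau_{x/\e}\w)-\gamma(\zeta)|$ over $\zeta\in\{n,\,n\pm e_j/l:1\le j\le d\}$. By Theorem \ref{t:add} and the $L^1(\Omega)$-convergence in Lemma \ref{l:cell}, $\lim_R\lim_\e\int_Qr_\e\dx=0$. The function
\[
D_\e:=\gamma(n)+r_\e-n\cdot M_R\sigma_\e
\]
is nonnegative. Since $(\sigma_\e)$ is equi-integrable, $\int_{Q^{R,\e}}n\cdot M_R\sigma_\e\dx\to|Q|\gamma(n)$. Therefore $\lim_R\lim_\e\int_{Q^{R,\e}}D_\e\dx=0$. Finally, choosing $\zeta=n\pm e_j/l$ gives
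\[
\pm e_j\cdot(M_R\sigma_\e-\sigma)\le l\Big(\gamma\big(n\pm\tfrac{e_j}l\big)-\gamma(n)\mp\tfrac{e_j}l\cdot\sigma\Big)+lD_\e .
\]
The first term on the right tends to $0$ as $l\to+\infty$. We obtain iii by letting $\e\to0$, $R\to+\infty$ and $l\to+\infty$, in this order.
\end{proof}

Connectedness enters only through the next lemma. Put $b:=a+\one_G$, and adopt the convention $0/0=0$.

\begin{lemma}\label{l:const}
For a.e.\ $\w$ the following holds. Let $Q$ be a cube, and let $v_\e\in W_\e(Q)$ satisfy $|v_\e|\le2$ and $\sup_\e\int_Q|\nabla v_\e\Lambda_\e|\dx<+\infty$. For $R\in\N$ set
\[
c_\e:=\frac{M_R(b_\e v_\e)}{M_Rb_\e},\qquad o_\e(x):=\fint_{Q_{R\e}(x)}b_\e(y)|v_\e(y)-c_\e(x)|\dd y .
\]
Then $\int_{Q^{R,\e}}o_\e\dx\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
For integers $k\ge R$ let
\[
\Theta_k(\w):=\sup\Big\{\fint_{Q_R}b\,|w-\langle w\rangle|\dx:\ w\in W^{1,1}(Q_k,\R),\ |w|\le2,\ \int_{Q_k}|\nabla w\Lambda|\dx\le\frac1k\Big\},
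\]
where $\langle w\rangle:=\int_{Q_R}bw\big/\int_{Q_R}b$. Then $\Theta_k\le4\fint_{Q_R}b\in L^1(\Omega)$. If $w_k$ is admissible for $\Theta_k(\w)$, then $\nabla w_k\to0$ in $L^1_{\rm loc}(G(\w))$. As $G(\w)$ is connected, every subsequence of $(w_k)$ has a further subsequence converging a.e.\ in $G(\w)$ to a constant. Since $b$ vanishes outside $G(\w)$, dominated convergence gives $\Theta_k\to0$ almost surely, and hence $\E\Theta_k\to0$.

By Fubini's theorem, the integral over $x\in Q^{k,\e}$ of $\e^{1-d}\int_{Q_{k\e}(x)}|\nabla v_\e\Lambda_\e|\dd y$ is at most $Ck^d\e$. So $v_\e(x+\e\,\cdot)$ is admissible for $\Theta_k(\tau_{x/\e}\w)$ for all $x\in Q^{R,\e}$ outside a set whose measure vanishes as $\e\to0$. For these $x$ we have $o_\e(x)\le\Theta_k(\tau_{x/\e}\w)$. On the exceptional set we use the equi-integrable bound $o_\e\le4M_Rb_\e$. Thus $\limsup_\e\int_{Q^{R,\e}}o_\e\dx\le|Q|\,\E\Theta_k$ for every $k$.
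\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
\textbf{Step 1:} \emph{Bounded scalar sequences.}

Suppose that $V=\R^d$. As in Step 1 of Proposition \ref{p:lb}, there are $d$ points of differentiability of $\gamma$ whose gradients $\sigma^1,\dots,\sigma^d$ are linearly independent. Let $Q\subset A$ be a cube, let $\sigma^i_\e$ be the corresponding fields from Lemma \ref{l:flux}, and let $v_\e$ be as in Lemma \ref{l:const}. We have
\[
|M_R(v_\e\sigma^i_\e)-c_\e\sigma^i|\le o_\e+2|M_R\sigma^i_\e-\sigma^i|,\qquad\dive M_R(v_\e\sigma_\e^i)=M_R(\nabla v_\e\cdot\sigma^i_\e).
\]
The last function is bounded in $L^1$ uniformly in $R$ and $\e$. Choose $R=R_\e\to+\infty$ so slowly that $\e R_\e\to0$ and the integrals of $o_\e$ and $|M_R\sigma^i_\e-\sigma^i|$ over $Q^{R,\e}$ tend to $0$. Taking linear combinations, on every cube $Q'\Subset Q$ we get, for small $\e$,
\[
\partial_jc_\e=g^j_\e+\dive X^j_\e\quad(1\le j\le d),\qquad\|g_\e^j\|_{L^1}\le C,\qquad\|X_\e^j\|_{L^1}\to0,\qquad|c_\e|\le2 .
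\]

We claim that $(c_\e)$ is precompact in $L^1_{\rm loc}(Q)$. After mollifying at a sufficiently small scale depending on $\e$, we may assume that all these functions are smooth. For $\varphi\in C_c^\infty(Q')$ we have $\partial_j(\varphi c_\e)=\tilde g^j_\e+\dive(\varphi X^j_\e)$, with $\tilde g^j_\e$ supported in $Q'$ and bounded in $L^1$. If $E$ is the fundamental solution of the Laplacian, then
\[
\varphi c_\e=\sum_j\partial_jE*\tilde g^j_\e+\sum_j\partial_j\dive\big(E*(\varphi X^j_\e)\big).
\]
The first sum is precompact in $L^1_{\rm loc}$, because $\nabla E\in L^1_{\rm loc}$. The second tends to $0$ in measure, since the operators $\partial_j\partial_k\Delta^{-1}$ are of weak type $(1,1)$ \cite[Chapters II and III]{St}. So $(\varphi c_\e)$ is bounded and precompact in measure, and the claim follows.

Along a subsequence, let $c_\e\to c$ in $L^1_{\rm loc}(Q)$. Average the inequality
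\[
\one_{G_\e}(y)|v_\e(y)-c(y)|\le b_\e(y)|v_\e(y)-c_\e(x)|+|c_\e(x)-c(x)|+|c(x)-c(y)|
\]
over $y\in Q_{\e R_\e}(x)$ and integrate in $x$. This shows that $\one_{G_\e}(v_\e-c)\to0$ in $L^1_{\rm loc}(Q)$, and then in $L^1(Q)$ by boundedness.

\smallskip
\textbf{Step 2:} \emph{i implies ii.}

Let $(u_\e)$ be as in ii and let $v_\e:=\arctan u^i_\e$, so that $|\nabla v_\e\Lambda_\e|\le f_\e(\nabla u_\e)/\alpha$. Cover $A$, up to a null set, by countably many disjoint cubes. Step 1 and a diagonal argument give a subsequence and $c\colon A\to[-\frac\pi2,\frac\pi2]$ with $\one_{G_\e}(v_\e-c)\to0$ in $L^1(A)$. The functions $h_K:=\min\{|\tan|,K\}$ are continuous on $[-\frac\pi2,\frac\pi2]$, so
\[
\vartheta\int_Ah_K(c)\dx=\lim_{\e\to0}\int_A\one_{G_\e}h_K(v_\e)\dx\le\sup_\e\|u_\e\|_{L^1(A)}\qquad\text{for all }K .
\]
Hence $u^i:=\tan c\in L^1(A)$, and $\one_{G_\e}(u_\e^i-u^i)\to0$ in measure. Doing this for each component proves ii. Since \eqref{e:weakconv} holds, the last assertion of the theorem follows from the proof of Theorem \ref{t:main}.

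\smallskip
\textbf{Step 3:} \emph{ii implies i.}

Suppose that $n\in V^\perp$ is a unit vector, and let $s_k(x):=\sin(k\,n\cdot x)$. Then $\Fh(s_ke_1,A)=\fh(0)|A|$ for all $k$. By Lemma \ref{l:rec}~ii with $p=\infty$, if $k_\e\to+\infty$ slowly enough, there is a sequence $(u_\e)$ of bounded energy with $\|u_\e-s_{k_\e}e_1\|_{L^\infty}\to0$. Slowing $k_\e$ further, we also have
\[
\one_{G_\e}s_{k_\e}\overset*\rightharpoonup0,\qquad\int_A\one_{G_\e}s_{k_\e}^2\dx\to\frac{\vartheta|A|}2>0 .
\]
If ii held, then $\one_{G_\e}(s_{k_\e}-c)\to0$ in $L^1(A)$ along a subsequence, where $c$ is the truncation of $u^1$ to $[-1,1]$. This would give $\int_A\one_{G_\e}s^2_{k_\e}\dx=\int_A\one_{G_\e}s_{k_\e}c\dx+o(1)\to0$, a contradiction.
\end{proof}

\section{Weights with infinite mean}\label{s:counter}

The weight in Theorem \ref{t:moment} is built from infinitely many periodic patterns at well separated scales. Each pattern consists of very stiff blocks separated by free channels. The blocks are visible at their own scale, and they can be bypassed at slightly larger scales.

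\begin{proof}[Proof of Theorem \ref{t:moment}]
\textbf{Step 1:} \emph{Construction of the weight.}

Let $\Phi(t):=\mathfrak p([0,t])$. As the mean is infinite, we can choose $t_1<t_2<\dots\to+\infty$ with
\[
\mathfrak p((0,t_1])>0,\qquad\Phi(t_j)\ge1-2^{-j-2},\qquad\int_{(t_j,t_{j+1}]}t\dd\mathfrak p\ge j .
\]
Consider the distribution functions on $[0,+\infty)$
\[
\Phi_0(t):=\frac{\Phi(\min\{t,t_1\})}{\Phi(t_1)},\qquad\Phi_j(t):=\frac{\Phi(\min\{\max\{t,t_j\},t_{j+1}\})}{\Phi(t_{j+1})}\quad(j\ge1).
\]
Their product telescopes to $\Phi$. For $j\ge1$, the law $\Phi_j$ has mean at least $j$ and gives mass $\beta_j\in(0,2^{-j-2}]$ to $(0,+\infty)$.

Let $g_0\colon\R\to[0,t_1]$ be a $1$-periodic Borel function with distribution $\Phi_0$ on $(0,1)$. For $j\ge1$ let $g_j$ be a bounded $1$-periodic Borel function which vanishes on $[4\beta_j,1]$ and which, on $(0,4\beta_j)$, is distributed according to $\Phi_j$ conditioned on $(0,+\infty)$. On $\mathbb T^2=\R^2/\Z^2$ define
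\[
h_0(y):=g_0(y_2),\qquad h_j(y):=g_j(2jy_1)\,\one_{(0,1/2)^2}(y).
\]
Then $h_j$ has distribution $\Phi_j$, and $\int_0^1g_j\ge j$ for $j\ge1$.

Choose $L_0=1$ and $L_j\ge4j^5L_{j-1}$ such that the numbers $1/L_j$ are rationally independent. On $\Omega:=\prod_{j\ge0}\mathbb T^2$, with the completed Haar measure, let
\[
\tau_x\w:=\Big(\w_j+\frac{(x_1,x_2)}{L_j}\Big)_{j\ge0},\qquad b(\w,x):=\sup_{j\ge0}h_j\big((\tau_x\w)_j\big).
\]
No non-trivial character of $\Omega$ is invariant, so $\tau$ is ergodic. By independence, $b(\cdot,0)$ has distribution function $\prod_j\Phi_j=\Phi$.

The probability that the $j$-th term of the supremum is non-zero somewhere in the strip $\{|x_1|\le j^2L_{j-1}\}$ is at most $4\beta_j+4j^3L_{j-1}/L_j\le2^{-j}+j^{-2}$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{e:BC}
h_j((\tau_x\w)_j)=0\qquad\text{for all large }j\text{ and all }x\text{ with }|x_1|\le j^2L_{j-1}.
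\end{equation}
In particular $b(\w,\cdot)$ is locally bounded on an invariant set of full measure, to which we restrict $\Omega$. Fix $\w$ satisfying \eqref{e:BC}.

\smallskip
\textbf{Step 2:} \emph{Finite energy along $\e_j':=1/(jL_j)$.}

Let $Z_j$ be the set of $r\in\R$ such that $\w_{i,2}+r/L_i\in(\frac12,1)+\Z$ for all $1\le i\le j$. An interval of length $2L_i$ contains an interval of length $L_i/2\ge2L_{i-1}$ on which the $i$-th condition holds. Hence $Z_j$ has positive measure in every interval of length $2L_j$. We can thus find a nondecreasing, locally Lipschitz function $S_j$ with $S_j(r)=r$ on $\frac2j\Z$ and $S_j'=0$ a.e.\ outside $\e_j'Z_j$.

For large $j$, by \eqref{e:BC}, all terms with index $i>j$ vanish on $A/\e_j'$. So $b_{\e_j'}\le t_1$ on $A\cap\{x_2\in\e_j'Z_j\}$. The maps $u_j:=S_j(x_2)e_1$ converge uniformly to $u$, and
\[
F_{\e_j'}(\w)(u_j,A)\le t_1\int_AS_j'(x_2)\dx\le C .
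\]

\smallskip
\textbf{Step 3:} \emph{Infinite energy along $\e_j'':=\rho/L_j$,} where $A$ contains a cube of side $2\rho$.

After rescaling, the $j$-th pattern has period $\rho$. So $A$ contains a box $I_j\times J_j\times B$, with $|I_j|=|J_j|=\rho/2$ and $B$ a fixed $(d-2)$-dimensional cube (absent if $d=2$), on which $b_{\e_j''}(x)\ge\tilde g_j(x_1)$. Here $\tilde g_j$ is a rescaled translate of $g_j$ having $j$ full periods in $I_j$. The pattern $h_0$ provides $c>0$ and, for large $j$, sets $E_j\subset J_j$ with $|E_j|\ge c$ such that $b_{\e_j''}(x)\ge c$ whenever $x_2\in E_j$.

Let $u_j\in W^{1,1}(A)$ converge to $u$ in $L^1(A)$, and set $\mathcal E_j:=F_{\e_j''}(\w)(u_j,A)$. For $s\in I_j$ define
\[
\Psi_j(s):=\int_B\int_{E_j}\int_{E_j}|u_j(s,r,x')-u_j(s,r',x')|\dd r\dd r'\dd x' .
\]
Since $\int_{E_j}\int_{E_j}|r-r'|\dd r\dd r'\ge|E_j|^3/3$, we have $\liminf_j\int_{I_j}\Psi_j>0$. On the other hand, $\Psi_j\in W^{1,1}(I_j)$. Estimating it by $\partial_2u_j$, and its derivative by $\partial_1u_j$, we get
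\[
\int_{I_j}\tilde g_j\Psi_j\le C\mathcal E_j,\qquad\int_{I_j}|\Psi_j'|\le C\int_{I_j\times E_j\times B}|\partial_1u_j|\dx\le C\mathcal E_j .
\]
On each period $I\subset I_j$ of $\tilde g_j$, whose length is $\rho/(2j)$,
\[
\int_I\Psi_j\le|I|\inf_I\Psi_j+|I|\int_I|\Psi_j'|\le\frac1j\int_I\tilde g_j\Psi_j+\frac\rho{2j}\int_I|\Psi_j'| .
\]
Summing over the periods gives $\int_{I_j}\Psi_j\le C\mathcal E_j/j$. Hence $\mathcal E_j\to+\infty$.
\end{proof}

\appendix
\section{Measurability}

No continuity of $f$ in $\xi$ is needed to make the cell problems measurable. A result of this kind also appears in the appendix of \cite{RS}.

\begin{lemma}\label{l:meas}
The quantities $\mu_\xi(\cdot,A)$, $X$, $Y_{R,\zeta}$ and $\Theta_k$ defined above are $\F$-measurable.
\end{lemma}

\begin{proof}
Let $h(\w,x,y,\xi)\ge0$ be jointly measurable. Then
\[
(\w,v)\mapsto\int_Ah(\w,x,v(x),\nabla v(x))\dx
\]
is $\F\otimes\mathcal B(W^{1,1}(A))$-measurable. This is clear if $h=\one_E(\w)\one_B(x)h_1(y,\xi)$ with $h_1$ bounded and continuous, and the general case follows from the monotone class theorem. The $L^p$-norm is lower semicontinuous on $W^{1,1}(A)$, hence Borel. Each quantity in the statement is therefore the infimum or the supremum of an $\F\otimes\mathcal B(W^{1,1})$-measurable function over the $\w$-section of a measurable set. Its strict sublevel sets (superlevel sets, for a supremum) are projections onto $\Omega$ of measurable sets. Since $\F$ is complete and $W^{1,1}$ is a Polish space, they belong to $\F$ by the projection theorem \cite[Theorem III.23]{CV}.
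\end{proof}

\begin{thebibliography}{99}

\bibitem{AML} Y.~Abddaimi, G.~Michaille and C.~Licht, Stochastic homogenization for an integral functional of a quasiconvex function with linear growth, \emph{Asymptot. Anal.} \textbf{15} (1997), 183--202.

\bibitem{AK} M.~A.~Akcoglu and U.~Krengel, Ergodic theorems for superadditive processes, \emph{J. Reine Angew. Math.} \textbf{323} (1981), 53--67.

\bibitem{All} W.~K.~Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, \emph{Proc. Sympos. Pure Math.} \textbf{44} (1986), 1--28.

\bibitem{ADM} L.~Ambrosio and G.~Dal~Maso, On the relaxation in $BV(\Omega;\R^m)$ of quasi-convex integrals, \emph{J. Funct. Anal.} \textbf{109} (1992), 76--97.

\bibitem{ADPR} A.~Arroyo-Rabasa, G.~De~Philippis and F.~Rindler, Lower semicontinuity and relaxation of linear-growth integral functionals under PDE constraints, \emph{Adv. Calc. Var.} \textbf{13} (2020), 219--255.

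\bibitem{APS} D.~Aruta, F.~Prinari and F.~Solombrino, Stochastic homogenization of nonconvex unbounded integral functionals with generalized Orlicz growth, arXiv:2603.29465.

\bibitem{BD} A.~Braides and A.~Defranceschi, \emph{Homogenization of Multiple Integrals}, Oxford University Press, 1998.

\bibitem{CDMSZ19} F.~Cagnetti, G.~Dal~Maso, L.~Scardia and C.~I.~Zeppieri, $\Gamma$-convergence of free-discontinuity problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{36} (2019), 1035--1079.

\bibitem{CDMSZ22} F.~Cagnetti, G.~Dal~Maso, L.~Scardia and C.~I.~Zeppieri, A global method for deterministic and stochastic homogenisation in $BV$, \emph{Ann. PDE} \textbf{8} (2022), Paper No.~8.

\bibitem{CFVG} M.~Caroccia, M.~Focardi and N.~Van~Goethem, On the integral representation of variational functionals on $BD$, arXiv:1907.11478.

\bibitem{CV} C.~Castaing and M.~Valadier, \emph{Convex Analysis and Measurable Multifunctions}, Lecture Notes in Math. 580, Springer, 1977.

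\bibitem{CT} R.~Cerf and M.~Th\'eret, Law of large numbers for the maximal flow through a domain of $\R^d$ in first passage percolation, arXiv:0907.5504.

\bibitem{DD} G.~Dal~Maso and D.~Donati, $\Gamma$-convergence and homogenisation for free discontinuity functionals with linear growth in the space of functions with bounded deformation, arXiv:2601.19591.

\bibitem{DMM} G.~Dal~Maso and L.~Modica, Nonlinear stochastic homogenization and ergodic theory, \emph{J. Reine Angew. Math.} \textbf{368} (1986), 28--42.

\bibitem{DPR} G.~De~Philippis and F.~Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} \textbf{184} (2016), 1017--1039.

\bibitem{FM} I.~Fonseca and S.~M\"uller, Quasi-convex integrands and lower semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} \textbf{23} (1992), 1081--1098.

\bibitem{H} M.~Heida, Stochastic homogenization on perforated domains I -- Extension operators, arXiv:2105.10945.

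\bibitem{K} H.~Kesten, \emph{Percolation Theory for Mathematicians}, Birkh\"auser, 1982.

\bibitem{LM} C.~Licht and G.~Michaille, Global-local subadditive ergodic theorems and application to homogenization in elasticity, \emph{Ann. Math. Blaise Pascal} \textbf{9} (2002), 21--62.

\bibitem{MM} K.~Messaoudi and G.~Michaille, Stochastic homogenization of nonconvex integral functionals, \emph{ESAIM Math. Model. Numer. Anal.} \textbf{28} (1994), 329--356.

\bibitem{NSS} S.~Neukamm, M.~Sch\"affner and A.~Schl\"omerkemper, Stochastic homogenization of nonconvex discrete energies with degenerate growth, \emph{SIAM J. Math. Anal.} \textbf{49} (2017), 1761--1809.

\bibitem{PSZ} X.~Pellet, L.~Scardia and C.~I.~Zeppieri, Stochastic homogenisation of free-discontinuity functionals in random perforated domains, arXiv:2002.01389.

\bibitem{Rin} F.~Rindler, Lower semicontinuity and Young measures in $BV$ without Alberti's rank-one theorem, \emph{Adv. Calc. Var.} \textbf{5} (2012), 127--159.

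\bibitem{RT} R.~Rossignol and M.~Th\'eret, Existence and continuity of the flow constant in first passage percolation, \emph{Electron. J. Probab.} \textbf{23} (2018), Paper No.~99.

\bibitem{RR} M.~Ruf and T.~Ruf, Stochastic homogenization of degenerate integral functionals and their Euler--Lagrange equations, arXiv:2109.13013.

\bibitem{RS} M.~Ruf and M.~Sch\"affner, New homogenization results for convex integral functionals and their Euler--Lagrange equations, arXiv:2303.15337.

\bibitem{RZ} M.~Ruf and C.~I.~Zeppieri, Stochastic homogenization of degenerate integral functionals with linear growth, \emph{Calc. Var. Partial Differential Equations} \textbf{62} (2023), Paper No.~138; arXiv:2210.14829.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{W} P.~Wozniak, Stochastic homogenisation of nonconvex functionals in the space of $\mathbb A$-weakly differentiable maps, arXiv:2202.01526.

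\end{thebibliography}
\end{document}
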